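# Indirect limits on charm and bottom quark EDMs at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paramagnetic molecules constrain the charm and bottom quark electric dipole moments (EDMs) through the semi-leptonic coupling $C_S$, whose hadronic matrix element is fixed by the trace anomaly. This relation has been known only at leading order in QCD and to leading logarithm in QED. We compute the two-loop QCD correction and the non-logarithmic term of the two-photon exchange, and we resum the leading Coulomb logarithms. The QCD correction removes a factor-two scale ambiguity for charm. The HfF$^+$ and ThO measurements then give $|d_c|<5.3\times10^{-21}\,e\,\mathrm{cm}$ and $|d_b|<3.3\times10^{-19}\,e\,\mathrm{cm}$ at 90% C.L., with estimated theory uncertainties of 25% and 15%. These are 2.5 and 2.3 times below the published paramagnetic limits. The limits inferred from the neutron EDM are lower still, but rest on order-of-magnitude hadronic estimates.

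## 1 Introduction

New sources of $CP$ violation often couple preferentially to heavy fermions. The EDMs of the charm and bottom quarks are hard to measure directly, so the best information on them comes from stable systems.

One route uses the neutron. Gisbert and Ruiz Vidal [1] obtained $|d_c|<1.5\times10^{-21}\,e\,$cm and $|d_b|<1.2\times10^{-20}\,e\,$cm from mixing into the chromo-EDM. Ema, Gao and Pospelov (EGP) [2] obtained $6\times10^{-22}$ and $2\times10^{-20}\,e\,$cm from a QCD sum rule for a three-gluon operator. Both results depend on poorly known matrix elements. The second amounts to an estimate of the heavy quark tensor charge of the nucleon, whose lattice value for charm in [3] is compatible with zero.

The other route, also due to EGP, uses paramagnetic molecules. The quark EDM induces an operator $G^2F\tilde F$, and two-photon exchange [4] converts it into $C_S$. This gave $|d_c|<1.3\times10^{-20}\,e\,$cm and $|d_b|<7.6\times10^{-19}\,e\,$cm, with a quoted uncertainty of 10%.

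That uncertainty leaves out two effects. The coefficient is proportional to $d_Q/m_Q^3$, and for charm it doubles when the renormalization scale is doubled. The electron was also treated as free, although $Z\alpha$ exceeds one half in the relevant nuclei.

We address both effects and find

$$
C_S\frac{G_F}{\sqrt2}=-2Q_Q\alpha^2\,\frac{m_e\sigma_Q}{m_Q^3}\left(1+\frac{13}{24}\frac{\alpha_s}{\pi}\right)L\;\frac{d_Q}{e}. \tag{1.1}
$$

Here $\sigma_Q=\langle N|m_Q\bar QQ|N\rangle$, the parameters are $\overline{\rm MS}$ values at $\mu=m_Q$, and $L$ is given in (3.4). The EGP formula follows on dropping the $\alpha_s$ term and setting $\sigma_Q=2m_N/27$ and $L=\ln(m_Q/m_e)$.

The closest earlier two-loop calculation is that of Broadhurst et al. [5]. It covers the gluon condensate in vector, axial, scalar and pseudoscalar correlators, whereas we need the mixed vector–tensor one. Ref. [6] pointed out that the contact approximation may be inadequate in heavy molecules. We do not improve the neutron estimates.

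Section 2 treats the photon-gluon operator, Sec. 3 the electron loop, and Sec. 4 the limits. Conventions are in App. A and the loop calculations in App. B.

## 2 $CP$-odd photon-gluon operator from heavy quark EDMs

We start from

$$
\mathcal L=\bar Q(i\slashed D-m_Q)Q+\frac{d_Q}{2}\,\bar Q\sigma^{\mu\nu}Q\,\tilde F_{\mu\nu},
$$

with no other source of $CP$ violation at $\mu=m_Q$. Only the scalar part of the two-gluon operator matters for a spinless nucleus. The twist-two part drops out because $F^{\mu\rho}\tilde F_{\nu\rho}\propto\delta^\mu_\nu$. We write $a_s=\alpha_s/\pi$.

### 2.1 QCD correction

We work in Euclidean space and treat $d_Q\tilde F$ as a constant source. By parity it suffices to take the source and the photon field self-dual and parallel, with three-vectors $\mathbf x$ and $\mathbf f$. One chirality of $Q$ can then be integrated out exactly, as in the second-order formalism [7]:

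$$
\Gamma=-\mathrm{Tr}\ln\mathcal K,\qquad \mathcal K=P\bar P+m^2-2\boldsymbol\sigma\cdot\mathbf x,\qquad \mathbf x\propto m\,d_Q . \tag{2.1}
$$

We take a constant gluon background of strength $g$, either self-dual ($+$) or anti-self-dual ($-$), and average over its direction. Such backgrounds are known to simplify two-loop effective actions [8]. Adding the two cases cancels $G\tilde G$ and isolates $G^2$.

At one loop, the term linear in $\mathbf x$ and cubic in the fields is

$$
\Gamma_1=\frac{8}{16\pi^2}\,\frac{(\mathbf h^2-\bar{\mathbf h}^2)\,\mathbf x\cdot\mathbf h}{3m^4}
\;\to\;\frac{8}{16\pi^2}\,\frac{xf\,\mathrm{tr}\,g^2}{m^4}\,c_\pm ,\qquad c_+=\frac59,\quad c_-=-\frac13 . \tag{2.2}
$$

The sum $c_++c_-=2/9$ reproduces the EGP coefficient.

We regulate the two-loop term by replacing the gluon propagator $1/k^2$ with $\mu^{2\epsilon}/(k^2)^{1+\epsilon}$. At $\mu=m$, App. B.1 gives

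$$
\delta c_+=a_s\Big[C_F\Big(-\frac{25}{18\epsilon}+\frac{85}{36}\Big)-\frac{49}{108}C_A\Big],\qquad
\delta c_-=a_s\Big[C_F\Big(\frac{5}{6\epsilon}-\frac{43}{36}\Big)+\frac{17}{108}C_A\Big]. \tag{2.3}
$$

Expressing $m$ and $d_Q$ in the $\overline{\rm MS}$ scheme multiplies $c_\pm$ by $1+a_sC_F(\frac{5}{2\epsilon}-\frac74)$, as shown in App. B.2. The poles cancel in each case separately, and the relative correction to $c_++c_-$ is

$$
a_s\left(\tfrac72C_F-\tfrac43C_A\right). \tag{2.4}
$$

This number still depends on the regulator through the normalization of $G^2$. The dependence cancels in the ratio to $m_Q\bar QQ$. With the same regulator, the relative correction to that operator is

$$
a_s\left(-\tfrac34C_F+\tfrac38C_A\right). \tag{2.5}
$$

The difference of (2.4) and (2.5) is $a_s(\frac{17}{4}C_F-\frac{41}{24}C_A)=\frac{13}{24}a_s$. The nucleon therefore acquires the coupling $\kappa\,\bar NN\,F\tilde F$ with

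$$
\kappa=-\frac{eQ_Qd_Q(\mu)\,\sigma_Q}{12\,m_Q^3(\mu)}\left[1+a_s\left(\frac{13}{24}-\frac{10}{3}\ln\frac{\mu^2}{m_Q^2(\mu)}\right)\right]. \tag{2.6}
$$

The known expansion [5] is $m_Q\bar QQ=-\frac{1}{12}a_sG^2(1+\frac{11}{4}a_s)$. With it, the same result at $\mu=m_Q$ reads

$$
\mathcal L_{\rm eff}=\frac{eQ_Qd_Q}{144\,m_Q^3}\left(1+\frac{79}{24}a_s\right)a_sG^a_{\mu\nu}G^{a\mu\nu}\,F_{\rho\sigma}\tilde F^{\rho\sigma}. \tag{2.7}
$$

The calculation passes three checks:

- The ultraviolet poles match the anomalous dimensions of $m_Q$ and $d_Q$ in both backgrounds.
- The infrared poles, proportional to $C_A$, cancel among three terms in both backgrounds. They must, since $\alpha_sG^2$ does not run at one loop.
- Converted to $\overline{\rm MS}$, (2.5) reproduces the coefficient $11/4$ (App. B.2).

### 2.2 Momentum dependence

The photons exchanged with the electron have Euclidean momenta $k$ reaching $m_Q$. We therefore need the factor $\mathcal F(k^2)$ that multiplies $\kappa$, to first order in the momentum transferred to the nucleus. A constant gluon field is not sufficient here, because $\partial^\mu G^2\,\tilde F_{\mu\nu}\partial_\rho F^{\rho\nu}$ enters at the same order. App. B.3 gives

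$$
\mathcal F(k^2)=\int_0^1dv\left[\frac{2-7w}{\delta^2}+\frac{w}{\delta^3}\right],\qquad w=v(1-v),\quad \delta=1+\frac{wk^2}{m_Q^2}. \tag{2.8}
$$

For $k_0\ll m_Q$ one has $\int_{k_0^2}^\infty dk^2/(k^2\delta^n)=\ln\frac{m_Q^2}{wk_0^2}-\sum_{j=1}^{n-1}\frac1j$. Using $\int dv\ln w=-2$ and $\int dv\,w\ln w=-\frac5{18}$, we find

$$
\int_{k_0^2}^\infty\frac{dk^2}{k^2}\,\mathcal F(k^2)=\ln\frac{m_Q^2}{k_0^2}+\frac54 . \tag{2.9}
$$

## 3 Paramagnetic EDM

### 3.1 Free electron

We define $C_S$ by $\mathcal L=C_S\frac{G_F}{\sqrt2}\,\bar ei\gamma_5e\,\bar NN$. The electron loop is the one in $\pi^0\to e^+e^-$ at zero momentum transfer [9]. After Wick rotation it gives

$$
C_S\frac{G_F}{\sqrt2}=\frac{6\alpha}{\pi}\,m_e\kappa L_0,\qquad
L_0=\frac29\int_0^\infty dk^2\,\mathcal F(k^2)\left\langle\frac{2+\cos^2\theta}{k^2+4m_e^2\cos^2\theta}\right\rangle , \tag{3.1}
$$

where the average is over the three-sphere. We need $\langle\cos^2\theta\rangle=\frac14$, $\langle\ln(4\cos^2\theta)\rangle=-1$ and $\langle\cos^2\theta\ln(4\cos^2\theta)\rangle=\frac18$. Together with (2.9), these give

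$$
L_0=\ln\frac{m_Q}{m_e}+\frac58+\frac5{12}=\ln\frac{m_Q}{m_e}+\frac{25}{24}, \tag{3.2}
$$

up to terms that vanish as $m_e/m_Q\to0$.

### 3.2 Coulomb field of the nucleus

Molecular calculations assume that the $C_S$ interaction is confined to the nuclear radius $R$. Photons of momentum $k$, however, generate an interaction of range $1/k$. About half of the logarithm in (3.2) comes from $1/k>R$.

For $R\ll r\ll1/m_e$, the $s_{1/2}$ and $p_{1/2}$ Dirac–Coulomb functions both scale as $r^{\gamma-1}$, with $\gamma=\sqrt{1-Z^2\alpha^2}$. Spreading a contact interaction over a radius $1/k$ therefore multiplies its matrix element by

$$
(kR)^\eta,\qquad \eta=2-2\gamma . \tag{3.3}
$$

This scaling is the only source of further logarithms, for two reasons.

1. No operator of lower dimension is generated. The chirality-conserving rotational scalars $e^\dagger e$ and $e^\dagger\gamma_5e$ are $T$-even. The $P,T$-odd ones with one derivative reduce to $m_e\bar ei\gamma_5e$ by the equation of motion.
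2. At first order in $m_e$, the problem is scale invariant in this range, so the contribution per unit $\ln k$ depends only on $Z\alpha$. It is even in $Z\alpha$, since charge conjugation reverses $Z$ and preserves both $F\tilde F$ and $\bar ei\gamma_5e$.

The free coefficient thus receives only relative $O(Z^2\alpha^2)$ corrections, without logarithms. We weight it by (3.3) and fix the endpoints by (3.2):

$$
L=\int_{m_ee^{-5/12}}^{m_Qe^{5/8}}\frac{dk}{k}\min\left[1,(kR)^\eta\right]
=\ln(m_QR)+\frac58+\frac{1-e^{-\eta\ell}}{\eta},\qquad \ell=\ln\frac1{m_eR}+\frac5{12}. \tag{3.4}
$$

Equation (3.4) reduces to (3.2) at $Z=0$ and sums all terms $(Z\alpha)^{2n}\ell^{\,n+1}$. It does not determine the terms with fewer logarithms, which begin with $Z\alpha$ and $(Z\alpha)^2\ell$. Replacing $L_0$ by $L$ in (3.1) gives (1.1).

## 4 Constraint on heavy quark EDM

We use $m_c=1.27$ GeV, $m_b=4.18$ GeV, $\alpha_s(m_c)=0.38$, $\alpha_s(m_b)=0.223$ and $R=1.2A^{1/3}$ fm. With $n_l$ lighter flavors, the trace anomaly [10] and the expansion of $m_Q\bar QQ$ give

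$$
\sigma_Q=\frac{2}{33-2n_l}\Big[m_N-(1+2a_s)\sum_q\sigma_q\Big]\Big[1+\Big(\frac{11}4-\frac{\beta_1}{\beta_0}\Big)a_s\Big].
$$

Here $\beta_1/\beta_0=16/9$ for $n_l=3$ and $77/50$ for $n_l=4$. The lattice values $\sigma_{\pi N}=41.9(8.1)$ MeV and $\sigma_s=30(17)$ MeV [11] yield $\sigma_c=70.3$ MeV and $\sigma_b=67.5$ MeV. Equation (1.1) becomes

$$
C_S=\left(-8.15\times10^{-11}\,d_c\,L\quad\text{or}\quad 1.07\times10^{-12}\,d_b\,L\right)\big/\left(10^{-20}\,e\,\mathrm{cm}\right).
$$

Each experiment measures $d_e^{\rm(equiv)}=d_e+rC_S$. The conversion factor is $r=0.92\times10^{-20}\,e\,$cm for HfF$^+$ [12] and $1.5\times10^{-20}\,e\,$cm for ThO [2].

We include the three-loop electron EDM of [13], with the quark color and charge factors:

$$
d_e=-2.751\times3Q_Q^3\,\frac{m_e}{m_Q}\left(\frac\alpha\pi\right)^3d_Q .
$$

It adds 2–6% to the signal. The results are:

| | $\eta$ | $L$ (charm) | $L$ (bottom) | $d_e^{\rm(equiv)}/d_c$ | $d_e^{\rm(equiv)}/d_b$ |
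|---|---|---|---|---|---|
| $^{180}$HfF$^+$ | 0.298 | 6.87 | 8.06 | $-5.27\times10^{-10}$ | $8.40\times10^{-12}$ |
| $^{232}$ThO | 0.492 | 6.28 | 7.47 | $-7.80\times10^{-10}$ | $12.5\times10^{-12}$ |

In units of $10^{-30}\,e\,$cm, the measurements are $-1.3\pm2.0\pm0.6$ for HfF$^+$ [12] and $4.3\pm3.1\pm2.6$ for ThO [14]. A weighted fit gives $d_c=(-0.5\pm3.2)\times10^{-21}\,e\,$cm and $d_b=(0.3\pm2.0)\times10^{-19}\,e\,$cm. With the folded Gaussian prescription of [12], we obtain

$$
\boxed{\,|d_c|<5.3\times10^{-21}\,e\,\mathrm{cm},\qquad |d_b|<3.3\times10^{-19}\,e\,\mathrm{cm}\qquad(90\%\ \text{C.L.})\,} \tag{4.1}
$$

If $d_e$ is left arbitrary, the difference of the two measurements gives $4.5\times10^{-20}$ and $2.8\times10^{-18}\,e\,$cm. These two numbers are more sensitive to the uncertainty in $L$.

The theory uncertainties below are estimates.

**Higher orders in QCD.** Two-loop running to $\mu=2m_c$ gives $a_s=0.086$, $m_c(\mu)=1.04$ GeV and $d_c(\mu)=1.09\,d_c(m_c)$. The leading-order coefficient grows by a factor 2.0, while (2.6) changes by less than 1%. This stability is partly accidental, so we assign 10% for charm and 5% for bottom.

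**Coulomb corrections.** Changing $R$ by a factor two shifts $L$ by 0.5–0.6. A relative $(Z\alpha)^2$ change in the last term of (3.4) shifts it by 0.7–0.8. We assign $\delta L=\pm1$, or about 15%. Nuclear excitations are not included.

**Power corrections and inputs.** We take $(0.5\,\mathrm{GeV}/m_Q)^2$ for the former, which is 15% for charm. We take 5% for the latter.

**Photons attached to light quarks.** The elastic part of this contribution is proportional to the nucleon EDM. By [15] and the neutron limit, it is about $10^{-3}$ of the experimental bound at most. We have not computed the inelastic part. The EGP estimate of $d_n/d_Q$ suggests a few percent.

The totals are about 25% for charm and 15% for bottom. Lowering the coefficients by these amounts gives $7\times10^{-21}$ and $4\times10^{-19}\,e\,$cm.

The limits assume a vanishing chromo-EDM at $\mu=m_Q$. For an operator $\frac12\tilde d_Qg_s\bar Q\sigma^{\mu\nu}\tilde G_{\mu\nu}Q$, taking $\mathbf x$ along the gluon field in (2.2) replaces $\frac53-1$ by $\frac53+1$. At leading order the constrained combination is then $d_Q-4eQ_Q\tilde d_Q$.

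## 5 Conclusion

We have derived the relation between a heavy quark EDM and $C_S$ at next-to-leading order in QCD, with the non-logarithmic two-photon term and the leading Coulomb logarithms. To our knowledge, (4.1) gives the strongest limits on $d_c$ and $d_b$ at the quark threshold that need no model estimate of a leading hadronic matrix element.

The numerical gain over [2] comes from the data. For charm in HfF$^+$, the QCD corrections add 8%, the constant in (3.2) adds 13%, and the Coulomb field removes 22%. The old formula would thus give nearly the same central limits from the two experiments.

The theoretical gain is that the coefficient, previously ambiguous by a factor two for charm, is now known to an estimated 25%. The subleading Coulomb terms and the charm power corrections are the largest remaining uncertainties.

## A Conventions

The covariant derivative is $iD_\mu=i\partial_\mu+g_sG_\mu-eQ_QA_\mu$, and the total field strength is $H=g_sG-eQ_QF$. Overall signs follow [2,13]. For SU(3), $C_F=4/3$ and $C_A=3$.

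In Euclidean space let $e_\mu=(i\boldsymbol\sigma,1)$, $P=e_\mu P_\mu$ and $\bar P=e_\mu^\dagger P_\mu$, where $P_\mu$ is the covariant momentum. The self-dual and anti-self-dual parts of $H$ are defined by

$$
P\bar P=P_\mu^2-2\boldsymbol\sigma\cdot\mathbf h,\qquad \bar PP=P_\mu^2-2\boldsymbol\sigma\cdot\bar{\mathbf h}.
$$

A constant field acts in two orthogonal planes with strengths $|\mathbf h|\pm|\bar{\mathbf h}|$. In a plane with strength $\phi$, the scalar heat kernel at separation $r$ and proper time $s$ is

$$
\frac{\rho}{4\pi}e^{-\chi r^2/4},\qquad \rho=\frac{\phi}{\sinh\phi s},\qquad \chi=\phi\coth\phi s,
$$

times a straight Wilson line. We write $K$ for the product over both planes. A bar on a $2\times2$ matrix denotes quaternion conjugation, which reverses the order of factors and sends $\boldsymbol\sigma\to-\boldsymbol\sigma$.

## B Technical details

### B.1 Two-loop coefficient

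A quantum gluon $q=e_\mu q_\mu$ changes $\mathcal K$ by $-q\bar P-P\bar q+q\bar q$. With $\mathcal G=\mathcal K^{-1}$,

$$
\Gamma_2=\mathrm{Tr}\big[\mathcal G\,q\,(\bar P\mathcal GP-1)\,\bar q\big]+\mathrm{Re\,Tr}\big[\bar P\mathcal G\,q\,\bar P\mathcal G\,q\big].
$$

Take the background along a Cartan generator. The quark lines 1 and 2 have proper times $s,u$ and see gluon fields $g_1,g_2$. The gluon line 3 has proper time $t$ and sees $\Delta=g_1-g_2$. The three Wilson lines cancel. In units of $\mathrm{tr}\,g^2$, the color sum gives

$$
g_1^2,\ g_2^2\to C_F,\qquad g_1g_2\to C_F-\tfrac12C_A .
$$

In background Feynman gauge, the contractions for a matrix $M$ are

$$
\langle qM\bar q\rangle=2g_s^2\!\int\! dt\,K\,E_+\,\mathrm{tr}(E_-^{-1}M),\qquad
\langle q\bar Mq\rangle=-2g_s^2\!\int\! dt\,K\,E_+ME_- .
$$

In case $\pm$ we have $E_\pm=e^{2t\boldsymbol\sigma\cdot\boldsymbol\Delta}$ and $E_\mp=1$.

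The quark propagator is $\mathcal G=\int ds\,e^{-m^2s}KW$, with $W=e^{2s\boldsymbol\sigma\cdot(\mathbf h+\mathbf x)}$. The identity $e^{-uP\bar P}P=Pe^{-u\bar PP}$ gives

$$
\bar P\mathcal GP-1=\int du\,e^{-m^2u}\left[-m^2+\bar P\,(We^{-2u\boldsymbol\sigma\cdot\mathbf h}-1)P\right]e^{-u\bar PP}.
$$

In case $+$, $\bar PK=\frac i2\rho\,\bar r\,e^{-s\boldsymbol\sigma\cdot\mathbf h}K$, where $\bar r=e^\dagger_\mu r_\mu$.

In case $-$, all fields commute. The component of $P$ with spin labels $\tau,\bar\tau=\pm1$ lies in the plane with $\phi=\tau f-\bar\tau g$. For that component, $\bar PK=\frac i2\rho\,\bar r\,e^{-s\phi}K$ and $\bar PPK=(\phi+\chi-\rho^2r^2/4)K$.

The Gaussian integral sets $r^2/4\to1/\Sigma$ in each plane, with $\Sigma=\chi_1+\chi_2+\chi_3$. Hence

$$
\Gamma_2=\frac{g_s^2}{(16\pi^2)^2}\int ds\,du\,dt\,\frac{(\mu^2t)^\epsilon}{\Gamma(1+\epsilon)}\,e^{-m^2(s+u)}\prod_{\rm planes}\frac{\rho_1\rho_2\rho_3}{\Sigma}\;I_\pm .
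$$

To first order in $\mathbf x$, with $V=e^{-s\boldsymbol\sigma\cdot\mathbf h}W$,

$$
I_+=2\,\mathrm{tr}(W_1E_+)\,(-2m^2+8u\,\mathbf x\cdot\mathbf h_2)-\frac{4\rho_1\rho_2}{\Sigma}\,\mathrm{tr}(V_1E_+\bar V_2),
$$

$$
\begin{aligned}
I_-={}&4\cosh[2s(f+x)]\sum_{\bar\tau}e^{2\bar\tau(ug_2-t\Delta)}\Big[-m^2+2ux\sum_\tau\tau\Big(\phi_2+\chi_2-\frac{\rho_2^2}{\Sigma}\Big)\Big]\\
&-2\sum_{\tau,\bar\tau}\frac{\rho_1\rho_2}{\Sigma}\,e^{\tau(s-u)(f+2x)+\bar\tau(sg_1-ug_2+2t\Delta)} .
\end{aligned}
$$

**Expansion.** Define $U=su+st+ut$ and $\omega=sut/U$. In case $+$, define the vectors $a=s\mathbf h_1$, $b=u\mathbf h_2$, $c=t\boldsymbol\Delta$, and set $Y=s\mathbf h_1^2+u\mathbf h_2^2+t\boldsymbol\Delta^2$. To second order in the fields,

$$
\prod\frac{\rho_1\rho_2\rho_3}{\Sigma}=\frac{1-\frac13(a^2+b^2+c^2)-\frac23\omega Y}{U^2},\qquad
\frac{\rho_1\rho_2}{\Sigma}=\frac tU\Big[1-\tfrac16(a^2+b^2)-\tfrac13\omega Y\Big].
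$$

The part of $W_1$ linear in $\mathbf x$ is $2s\,e^{\boldsymbol\sigma\cdot a}(\boldsymbol\sigma\cdot\tilde x)e^{\boldsymbol\sigma\cdot a}$, where $\tilde x=x+\frac23[a^2x-(a\cdot x)a]+\dots$. In the last trace of $I_+$, the two quark lines contribute equally.

The term linear in $\mathbf x$ and cubic in the fields is $32U^{-2}(m^2J_1+J_2+J_3)$. In case $+$,

$$
\begin{aligned}
J_1={}&-s\Big[x\!\cdot\! a\big(\tfrac13a^2-\tfrac13b^2+\tfrac53c^2+\tfrac43a\!\cdot\! c\big)+\tfrac13x\!\cdot\! c\,(a^2-b^2+c^2)-\tfrac23\omega Y\,x\!\cdot\!(a+c)\Big],\\
J_2={}&x\!\cdot\! b\Big[\tfrac53a^2-\tfrac13b^2+\tfrac53c^2+4a\!\cdot\! c-\tfrac23\omega Y\Big],\\
J_3={}&-\frac{st}U\Big[x\!\cdot\! a\big(-\tfrac13a^2+\tfrac53c^2+\tfrac23a\!\cdot\! b-\tfrac43a\!\cdot\! c-2b\!\cdot\! c\big)+2x\!\cdot\! c\big(\tfrac23a^2+\tfrac13c^2+a\!\cdot\! b\big)\\
&\qquad-x\!\cdot\! b\big(\tfrac23a^2-\tfrac13b^2+\tfrac53c^2+2a\!\cdot\! c\big)-\omega Y\,x\!\cdot\!(a-b+2c)\Big].
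\end{aligned}
$$

In case $-$, the quantities $a,b,c,Y$ contain only the gluon fields. Define

$$
S_1=-\tfrac13a^2+\tfrac53b^2+\tfrac53c^2-4bc-\tfrac23\omega Y,\qquad S_2=\tfrac53c^2+2ac-2bc-ab-\omega Y .
$$

Then, in units of $xf$,

$$
\begin{aligned}
J_1&=-s^2S_1,\qquad J_2=uS_1-\tfrac43u(b-c)\Big[(u+\omega)g_2+\frac{\omega^2}{u^2}(a+b)\Big],\\
J_3&=-\frac{t(s-u)}{2U}\Big\{(s-u)S_2+\tfrac13(a-b+2c)\big[sa+ub+2\omega(a+b)\big]\Big\}.
\end{aligned}
$$

**Integration.** Keep the terms of order $xfg^2$. In case $+$, average the gluon direction with $\hat g_i\hat g_j\to\delta_{ij}/3$. Substitute

$$
s=Tv,\quad u=T(1-v),\quad t=Twy,\qquad w=v(1-v),\quad y=\frac{z}{1-z}.
$$

The measure becomes $ds\,du\,dt/U^2=dT\,dv\,dz/(T^2w)$. At $T=1$ we have $\omega=wz$ and $t/U=z$. After symmetrizing in $v\leftrightarrow1-v$, write $J_i=C_FA_i+\frac12C_A\,wB_i$.

In case $+$,

$$
\begin{aligned}
\tfrac35A_1&=-\tfrac16(1-4w)+\tfrac13wz(1-2w),\\
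\tfrac35A_2&=-\tfrac16+\tfrac43w-\tfrac13wz,\\
\tfrac35A_3&=\tfrac16z(1-4w)(1-w+3wz),\\
B_1&=-\tfrac29w-y(1-\tfrac83w)-w(1-2w)(\tfrac53y^2-\tfrac{10}9yz),\\
B_2&=-\tfrac59+w(\tfrac53y^2+\tfrac83y-\tfrac23yz+\tfrac49z),\\
B_3&=-\tfrac53w(1-4w)y^2z^2+\tfrac49yz(1-3w)+\tfrac29z(1-2w).
\end{aligned}
$$

In case $-$,

$$
\begin{aligned}
A_1&=\tfrac16-\tfrac23w-\tfrac43w^2+\tfrac13wz(1-2w),\\
A_2&=\tfrac16(1-4w)-wz+\tfrac43w^2z(1-z),\\
A_3&=-\tfrac16z(1-4w)(1-5w-wz),\\
B_1&=-2wy-w(1-2w)(\tfrac53y^2-\tfrac23yz),\\
B_2&=\tfrac43y(1-2w)+w(\tfrac53y^2-\tfrac43yz+\tfrac23z^2)+\tfrac23w(1-4w)yz^2,\\
B_3&=-(1-4w)\big[\tfrac43yz+\tfrac23z+w(\tfrac53y^2z-\tfrac13yz^2)\big].
\end{aligned}
$$

The $T$ integrals give $N_1=(1+\epsilon)(2+\epsilon)$ and $N_2=N_3=1+\epsilon$. Comparing with (2.2),

$$
\delta c_\pm=a_s\sum_iN_i\int dv\,dz\;w^{\epsilon-1}y^\epsilon J_i .
$$

The remaining integrals are beta functions:

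$$
\int dv\,w^{n+\epsilon}=B(n+1+\epsilon,\,n+1+\epsilon),\qquad \int dz\,z^jy^{n+\epsilon}=B(j+n+1+\epsilon,\,1-n-\epsilon).
$$

Including the factors $N_i$, the results are:

| | $i=1$ | $i=2$ | $i=3$ | sum |
|---|---|---|---|---|
| $\frac35A$, case $+$ | $-\frac2{3\epsilon}+\frac59$ | $-\frac1{3\epsilon}+\frac56$ | $\frac1{6\epsilon}+\frac1{36}$ | $-\frac5{6\epsilon}+\frac{17}{12}$ |
| $wB$, case $+$ | $\frac2{9\epsilon}-\frac{37}{135}$ | $\frac2{9\epsilon}-\frac23$ | $-\frac4{9\epsilon}+\frac1{30}$ | $-\frac{49}{54}$ |
| $A$, case $-$ | $\frac2{3\epsilon}-\frac59$ | $\frac1{3\epsilon}-\frac{43}{54}$ | $-\frac1{6\epsilon}+\frac{17}{108}$ | $\frac5{6\epsilon}-\frac{43}{36}$ |
| $wB$, case $-$ | $-\frac2{15\epsilon}+\frac{47}{225}$ | $-\frac2{15\epsilon}+\frac{176}{675}$ | $\frac4{15\epsilon}-\frac{209}{1350}$ | $\frac{17}{54}$ |

The last column gives (2.3).

### B.2 Conversion to the $\overline{\rm MS}$ scheme

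**Mass and dipole moment.** Write the one-loop inverse propagator at small momentum as $i\slashed p(1+Z_p)+m(1+Z_m)$. Set $\lambda=C_Fa_s/4$ and $\mu=m$.

With our regulator, $Z_m=4\lambda/\epsilon$ and $Z_p=\lambda(1+\epsilon)/\epsilon$.

In $D=4-2\epsilon$ dimensions, $Z_m=\lambda D(1/\epsilon+1)$ and $Z_p=2\lambda(1-2/D)(1/\epsilon+1)$. Minimal subtraction leaves $Z_m=2\lambda$ and $Z_p=\lambda/2$.

The dipole vertex correction vanishes in both schemes, because $\gamma_\rho\sigma_{\mu\nu}\gamma_\rho=(D-4)\sigma_{\mu\nu}$ and its divergent part contains this factor twice. Equating the two schemes gives the bare parameters

$$
m_0=m\Big[1-\lambda\Big(\frac3\epsilon-\frac52\Big)\Big],\qquad d_0=d_Q\Big[1+\lambda\Big(\frac1\epsilon+\frac12\Big)\Big].
$$

Thus $d_0/m_0^3=(d_Q/m^3)\,[1+\lambda(10/\epsilon-7)]$, which is the factor used in Sec. 2.1.

**Gluon operator.** We have $m\bar QQ=m\,\partial_m\Gamma$ at $x=f=0$. The one-loop value, averaged over the two cases, is $-\frac83\,\mathrm{tr}\,g^2/16\pi^2$.

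At two loops, both cases give the integrand $-8U^{-2}(m^2S_1+tS_2/U)$. The $T$ integrals of its two terms are $m^{-2\epsilon}$ and $m^{-2\epsilon}/\epsilon$. The relative correction is therefore

$$
-\frac32a_s\int dv\,dz\;w^{\epsilon-1}y^\epsilon(\epsilon S_1+zS_2)
=-\frac32a_s\Big[C_F\Big(\frac43-\frac56\Big)+\frac{C_A}2\Big(-\frac23+\frac16\Big)\Big],
$$

which is (2.5).

As a check, we convert $G^2$ directly. The one-loop expectation value of the Yang–Mills action is half the trace of the unit operator on vector fields, minus half that on scalars. Analytic and dimensional regularization of these traces differ by the $t^0$ heat-kernel coefficients. In a self-dual field the difference is $\frac12[4(2-\frac13)+\frac13]=\frac72$, in units of $C_Ag_s^2/16\pi^2$ times the classical action.

Our $G^2$ is thus $1+\frac78C_Aa_s$ times the $\overline{\rm MS}$ operator. Adding this to (2.5) gives $\frac54C_A-\frac34C_F=\frac{11}4$, in agreement with [5].

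### B.3 Form factor

By the Gordon identity, the current to which $d_Q$ couples the photon is proportional to $\bar Q\gamma_5\overleftrightarrow D_\alpha Q$. In the worldline representation [16], its expectation value is proportional to

$$
\int\frac{dT}{T^2}\,e^{-m^2T}\Big\langle\dot y_\alpha(0)\,e^{i\oint\mathcal A\cdot dy}\;\mathrm{tr}\,\gamma_5\,\mathcal P\,e^{-\frac i2\int\gamma_\mu\gamma_\nu H_{\mu\nu}}\Big\rangle .
$$

Here $\mathcal A$ is the total potential, and $y(\tau)$ is a closed path based at the origin.

To give $G^2$ a gradient, we apply an infinitesimal special conformal transformation to a constant field. The potential is $(\frac12y_\nu+\xi_\nu)G_{\nu\mu}$ with $\xi=2(n\cdot y)y-ny^2$. The field is

$$
G(y)=G+4(n\cdot y)\,G+2[\Omega,G],\qquad \Omega_{\mu\nu}=n_\mu y_\nu-y_\mu n_\nu .
$$

It obeys the free field equations, and $G^2(y)=\Phi\,(1+8n\cdot y)$. This isolates the operator $\partial_\mu G^2$. The other vector operator, $G_{\mu\nu}D_\rho G_{\rho\nu}$, involves light quarks and affects only the $O(\alpha_s)$ correction to the constant in (3.2).

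Let $X=\tilde F$ belong to the second photon, which has momentum $k$, so that $k_\mu X_{\mu\nu}=0$. Put $N_\alpha=n_\mu X_{\mu\alpha}$. The isotropic average over $G$ is $\langle(X\cdot G)G_{\mu\nu}\rangle=\frac\Phi6X_{\mu\nu}$. The structure $N_\alpha$ arises only when this photon sits in the spin factor, say at time $v$.

At $T=1$ the path covariance is $C(\tau,\tau')=2[\min(\tau,\tau')-\tau\tau']$. The plane wave gives $e^{-k^2w}$ and shifts $y$ by $ik\,C(\tau,v)$. The factor $\dot y_\alpha(0)$ acts as $\int d\tau\,(1-2\tau)\,\delta/\delta y_\alpha$. This annihilates $\bar y=\int y\,d\tau$ and maps the area tensor $\frac12\oint y_\mu dy_\nu$ to $\delta_{\alpha\mu}\bar y_\nu-\delta_{\alpha\nu}\bar y_\mu$. We also need $\langle\bar y_\mu\bar y_\nu\rangle=\frac16\delta_{\mu\nu}-w^2k_\mu k_\nu$.

There are three contributions, each a multiple of $\frac\Phi6N_\alpha e^{-k^2w}$.

1. One gluon is in the spin factor and carries the gradient, and the other is in the flux. The result is
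$$-4\big\langle\bar y_\alpha\,N\!\cdot\!\bar y-(n\!\cdot\!\bar y)\,\bar y_\mu X_{\mu\alpha}-N_\alpha\bar y^2\big\rangle=\big(\tfrac83-4k^2w^2\big)N_\alpha .$$
2. The gradient is in the flux instead. The term without $k$ vanishes by the field equation, leaving $2k^2\int d\tau\,C(\tau,v)^2=\frac83k^2w^2$.
3. Both gluons are in the spin factor. Here $\langle X\cdot[G(y_1),G(y_2)]\rangle=-\frac43\Phi\,N\cdot(y_1-y_2)$, and the cyclically ordered integral gives $8(\frac13-2w)$.

The sum is $\frac43(4-12w-k^2w^2)$.

At $k=0$, the $v$ integral gives $\frac49\Phi N_\alpha$. In the same units, the constant-field result (2.2) is $\frac{\Phi}{36}F\cdot X$. Integrating it by parts gives the same $\frac49\Phi N_\alpha$, which is an independent check.

Restoring $T$ and normalizing to $k=0$,

$$
\mathcal F=\frac{m^4}2\int_0^1dv\int_0^\infty dT\,T\,(4-12w-Tk^2w^2)\,e^{-T(m^2+wk^2)},
$$

which is (2.8).
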